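\documentclass[a4paper,11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz-cd,hyperref}
\setlist[enumerate]{label=(\roman*),itemsep=1pt}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ksp}{K_0^{\mathrm{sp}}}
\newcommand{\smat}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dgm}{dgm}
\DeclareMathOperator{\dimh}{dimh}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\colim}{colim}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
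\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Comparing the Generalized Persistence Diagram\\ with Homological Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Escolar and Kim proved that two barcoding invariants with a common basis are equal or incomparable, and that a transfer isomorphism exchanges what each of them fails to detect. These theorems do not say which alternative occurs, or how much is exchanged. We answer both questions for the generalized persistence diagram and the interval Euler characteristic, over every finite poset and every field. The information shared by the two invariants has an explicit basis, indexed by intervals that we call admissible yokes. This gives the exact rank of the group exchanged by the transfer isomorphism, and it solves the classification problem posed by Escolar and Kim.

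We then drop the assumption of a common basis and determine all finite posets over which the generalized rank invariant is homological relative to some set of indecomposables. Contrary to a conjecture of Blanchette, Br\"ustle and Hanson, it is homological over every two-dimensional grid. It is not homological over any grid of higher dimension. The positive result extends to finitely presentable representations of $\R^2$.
\end{abstract}

\section{Introduction}

A one-parameter persistence module is described completely by its barcode. For several parameters, or for representations of a general poset $P$, one must choose among incomplete substitutes. Two constructions are prominent. The first applies M\"obius inversion to the generalized rank invariant $\rk$ \cite{Kin,KM} and yields the generalized persistence diagram $\dgm$. The second resolves a representation by a fixed set $Q$ of indecomposables and takes the alternating sum of the terms. It yields the homological invariants $\chi^Q$ \cite{BBH}, among them the interval Euler characteristic $\chi$ \cite{AENY}.

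Escolar and Kim \cite{EK} treat both constructions as \emph{barcoding invariants}. Their main theorems state that two barcoding invariants $f,g$ with the same basis are equal or incomparable, and provide a transfer isomorphism $\ker f\to\ker g$. It induces an isomorphism
\begin{equation}\label{eq:transfer}
\ker f/(\ker f\cap\ker g)\;\cong\;\ker g/(\ker f\cap\ker g).
\end{equation}
We call this group the \emph{transfer group} of $f$ and $g$. It measures what one invariant detects and the other misses. Escolar and Kim show that $\dgm\neq\chi$ if $P$ contains one of two orientations of $D_4$ as a convex subposet, and that $\dgm=\chi$ for the other two orientations. They ask for which finite posets $\dgm$, $\chi$, the $0$th interval Betti number $\beta_0$ and the interval multiplicity $\pi$ are pairwise incomparable.

There is an older question behind this one. Botnan, Oppermann and Oudot \cite{BOO} showed that the ordinary rank invariant is homological. Blanchette, Br\"ustle and Hanson showed, using the $2\times3$ grid, that $\dgm$ is not homological relative to the intervals. They conjectured that it is not homological relative to any set of indecomposables \cite[Section~1.1]{BBH}.

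\paragraph{Contributions}
Let $P$ be any finite poset.
\begin{enumerate}[label=\arabic*.]
\item We compute the common part of $\dgm$ and $\chi$. Their transfer group is free of rank
\[|\Int(P)|-y(P),\]
where $y(P)$ counts the intervals that are \emph{admissible yokes}, a purely order-theoretic condition; see Definition~\ref{def:yoke} and Theorem~\ref{thm:common}.
\item We answer the question of Escolar and Kim. The four invariants are pairwise incomparable exactly when some interval of $P$ is not a yoke. The remaining posets are generated by a simple recursion; see Theorem~\ref{thm:question}.
\item We characterize the posets over which $\rk$ is homological relative to an arbitrary basis, or comes from an arbitrary exact structure; see Theorem~\ref{thm:homological}.
\item We deduce that the conjectured statement is false over every two-dimensional grid and true over every grid of dimension at least three; see Corollary~\ref{cor:grids}. Over $\R^2$, we obtain the analogue of rank-exact resolutions for the generalized rank invariant; see Theorem~\ref{thm:plane}.
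\end{enumerate}

Our starting point is the known expression of a multiplicity through an almost split sequence \cite{ANY}, which was applied to interval ranks and interval multiplicities in \cite{AGL,AL}. Following \cite{ABH}, we use Kan extensions to turn invariants of restrictions into Hom dimensions. The new ingredient is a structure theorem for the almost split sequence starting at a constant representation (Propositions~\ref{prop:yoke} and~\ref{prop:nonyoke}). Presentations of constant representations, and their relation to limits, are also studied in \cite{BDL1,BDL2}. The special role of zigzags in two parameters goes back to \cite{DKM}.

\paragraph{Organization}
Section~\ref{sec:background} fixes notation and collects standard tools. Contributions 1 and 3 are proved in Section~\ref{sec:main}, and Contributions 2 and 4 in Section~\ref{sec:applications}. Section~\ref{sec:discussion} records what remains open.

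\section{Background}\label{sec:background}

We discuss Kan extensions in Section~\ref{sec:kan} and the invariants to be compared in Section~\ref{sec:invariants}. In Section~\ref{sec:ar}, we express generalized ranks through Hom dimensions.

\subsection{Poset representations and Kan extensions}\label{sec:kan}

We fix an arbitrary field $k$. Except in Section~\ref{sec:plane}, posets are finite, and $\rep P$ is the category of functors from $P$ to finite-dimensional vector spaces. Subsets carry the induced order. We write $S^\uparrow$ and $S^\downarrow$ for the upset and downset generated by $S$, and $S_{<p}$, $S_{>p}$ for the elements of $S$ strictly below or above $p$. A \emph{connected} poset has exactly one component, and a \emph{disconnected} poset has at least two. A \emph{zigzag} is a poset whose Hasse diagram is a path.

The set of \emph{intervals}, i.e.\ connected convex subsets, is $\Int(P)$. For convex $C$, the representation $k_C$ is $k$ on $C$, with identity maps, and zero elsewhere. It is an \emph{interval representation} if $C$ is an interval. The subrepresentations of $k_C$ are the $k_W$ for upsets $W$ of $C$, and its quotients are the $k_D$ for downsets $D$ of $C$. Thus subrepresentations, quotients and restrictions of an interval representation are interval decomposable.

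Restriction to a convex subset $C$ has a fully faithful left adjoint $L_C\colon\rep C\to\rep P$, the left Kan extension, with
\begin{equation}\label{eq:kan}
(L_CY)(p)=\colim Y|_{C\cap p^\downarrow},\qquad (L_CY)|_C\cong Y.
\end{equation}
Kan extensions compose. Kan extension from an upset is extension by zero. If $m$ is maximal in an interval $I$ and $I_{<m}$ is connected, then $I\setminus\{m\}$ is an interval, and
\begin{equation}\label{eq:delete}
L_Ik_I\cong L_{I\setminus\{m\}}k_{I\setminus\{m\}}.
\end{equation}

Let $\sigma(Y)$ be the convex hull of the points $p$ such that the projective $k_{p^\uparrow}$ appears in the minimal projective presentation of $Y$. These are the points with $\Hom(Y,k_{\{p\}})\ne0$ or $\Ext^1(Y,k_{\{p\}})\neq0$. We call $Y\in\rep C$ \emph{full} if $\sigma(Y)=C$, i.e.\ if all minimal and maximal elements of $C$ appear.

\begin{lemma}\label{lem:hull}
Let $C\subseteq P$ be convex and $Y\in\rep C$. Then $\sigma(L_CY)=\sigma(Y)$. A minimal element $a$ of $C$ lies in $\sigma(Y)$ if and only if $Y(a)\neq0$. A maximal element $m$ lies in $\sigma(Y)$ if and only if $\colim Y|_{C_{<m}}\to Y(m)$ is not bijective.
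\end{lemma}
\begin{proof}
The functor $L_C$ is right exact and fully faithful, and it sends the projective at $p$ to the projective at $p$. Hence it preserves minimal presentations. The second claim is clear. For the third, both $m\notin\sigma(Y)$ and the bijectivity say that $Y$ is a Kan extension from $C\setminus\{m\}$.
\end{proof}

\subsection{Additive invariants}\label{sec:invariants}

We follow the terminology of \cite{EK}, omitting the superscript $\Int$. An \emph{invariant} is a homomorphism from the split Grothendieck group $\ksp(\rep P)$ to an abelian group. We say that $g$ is \emph{coarser} than $f$ if $\ker f\subseteq\ker g$, and write $f\sim g$ if the kernels are equal. Two invariants are \emph{incomparable} if neither is coarser than the other. A \emph{barcoding invariant} with basis $Q$, a set of indecomposables, is a retraction onto the subgroup generated by $Q$.

\begin{theorem}[{\cite[Theorems 3.11 and 3.14]{EK}}]\label{thm:EK}
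Barcoding invariants $f,g$ with the same basis are equal or incomparable. The map $z\mapsto z-g(z)$ is an isomorphism $\ker f\to\ker g$ fixing $\ker f\cap\ker g$.
\end{theorem}

For $I\in\Int(P)$, let $\rk_I(M)$ be the rank of $\lim M|_I\to\colim M|_I$. It equals the multiplicity of $k_I$ as a summand of $M|_I$ \cite[Lemma~3.1]{CL}. The \emph{generalized rank invariant} is $\rk=(\rk_I)_{I\in\Int(P)}$. Its M\"obius inversion is $\dgm$, so $\dgm\sim\rk$.

For a set $Q$ of indecomposables, put $\dimh^Q(M)=(\dim\Hom(X,M))_{X\in Q}$. The short exact sequences on which every $\Hom(X,-)$, $X\in Q$, is exact form an exact structure $\cE_Q$ \cite{DRSS}. Suppose that $Q$ is finite, that it contains the indecomposable projectives, and that every $M$ has a finite $\cE_Q$-exact resolution by objects of $\add Q$. The alternating sum $\chi^Q(M)$ of the terms is then a barcoding invariant, equivalent to the class of $M$ in the Grothendieck group $K_0(\cE_Q)$ \cite[Proposition~4.9]{BBH}. An invariant equivalent to such a $\chi^Q$ is \emph{homological}.

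If $Q$ is finite and contains the indecomposable projectives, and $\End(\bigoplus_{X\in Q}X)$ has finite global dimension, then $\chi^Q$ is defined and
\begin{equation}\label{eq:BBH}
\chi^Q\sim\dimh^Q
\end{equation}
by \cite[Theorem~4.22]{BBH}. This applies to the set of interval representations \cite[Proposition~4.5]{AENY}, for which we write $\chi$. Finally, $\beta_0(M)$ is the class of the $0$th term of the minimal interval resolution, and $\pi(M)$ is the sum of the interval summands of $M$. The invariants $\dgm,\chi,\beta_0,\pi$ are barcoding, with the intervals as basis.

\subsection{Almost split sequences and generalized ranks}\label{sec:ar}

We use the following facts from Auslander--Reiten theory \cite[Chapters IV and V]{ARS}. Here $Y,Y',T$ are indecomposable.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} An irreducible map is a proper monomorphism or a proper epimorphism. There is one from $Y$ to $Y'$ if and only if $Y'$ is a summand of the target of the minimal left almost split map from $Y$, and dually. The components of minimal almost split maps are irreducible. If $Y\to Y'$ is irreducible and $Y'$ is not projective, there is an irreducible map $\tau Y'\to Y$.
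\item\label{A2} If $Y$ is not injective, the inverse Nakayama functor takes its minimal injective copresentation $Y^0\to Y^1$ to the minimal projective presentation of $\tau^{-1}Y$. Consequently
\[\dim\Hom(N,Y)-\dim\Hom(\tau^{-1}Y,N)=\dim\Hom(N,Y^0)-\dim\Hom(N,Y^1)\]
depends only on the dimension vector of $N$. This also holds for injective $Y$, with $\tau^{-1}Y=0$.
\item\label{A3} If $T$ is not projective and $\End(T)=k$, then $\Ext^1(T,\tau T)$ is one-dimensional. Hence every nonsplit extension in it is almost split.
\end{enumerate}

For an interval $I$, let $k_I\to E_I$ be the minimal left almost split map \emph{in $\rep I$}, and let $T_I$ be its cokernel. If $I$ has a greatest element $m$, then $k_I$ is injective, $E_I=k_{I\setminus\{m\}}$ and $T_I=0$. Otherwise
\begin{equation}\label{eq:ar}
0\to k_I\to E_I\to T_I\to0
\end{equation}
is almost split. In both cases $T_I=\tau^{-1}k_I$. We call the indecomposable summands of $k_I\oplus E_I\oplus T_I$ the \emph{terms} of $I$.

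Let $K=\ksp(\rep P)\otimes\Q$, with the bilinear form $\langle X,M\rangle=\dim\Hom(X,M)$. An indecomposable \emph{occurs} in $x\in K$ if its coefficient is nonzero. Put
\[r_I=[L_Ik_I]-[L_IE_I]+[L_IT_I],\qquad R=\operatorname{span}_\Q\{r_I\mid I\in\Int(P)\},\]
and let $\cX_P$ be the set of isoclasses of the $L_IY$, where $I\in\Int(P)$ and $Y$ is a term of $I$. Taking singletons for $I$ shows that $\cX_P$ contains the indecomposable projectives.

\begin{lemma}\label{lem:dictionary}
Let $I\in\Int(P)$ and $x\in K$.
\begin{enumerate}
\item\label{d1} We have $\langle r_I,-\rangle=\rk_I$, and $\dim R=|\Int(P)|$.
\item\label{d2} Neither $k_I$ nor a nonzero $T_I$ is a summand of $E_I$. The indecomposables occurring in $r_I$ are exactly the $L_IY$ with $Y$ a term of $I$.
\item\label{d3} The functional $\langle x,-\rangle$ determines $x$. It is coarser than $\rk$ if and only if $x\in R$. It is coarser than $\dimh^Q$ if and only if $x\in\operatorname{span}_\Q Q$.
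\item\label{d4} For indecomposable $Y\in\rep I$, the invariant $M\mapsto\dim\Hom(M|_I,Y)$ is coarser than $\rk$ if and only if $[L_I\tau^{-1}Y]\in R$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{d1}: For $N\in\rep I$, the sequence
\begin{equation}\label{eq:functor}
0\to\Hom(T_I,N)\to\Hom(E_I,N)\to\Hom(k_I,N)
\end{equation}
is exact. The last image consists of the maps that are not split monomorphisms. Since $\End(k_I)=k$, its codimension is the multiplicity of $k_I$ in $N$. Take $N=M|_I$ and use the adjunction. The $r_I$ are independent, because $\rk_I(k_J)$ is $1$ for $I\subseteq J$ and $0$ otherwise.

\ref{d2}: By \ref{A1}, no endomorphism is irreducible. Hence nothing cancels in $r_I$.

\ref{d3}: This is Auslander's argument \cite{Aus}. For indecomposable $X$, put $\delta_X=[X]-[E]+[\tau X]$ if $0\to\tau X\to E\to X\to0$ is almost split in $\rep P$, and $\delta_X=[X]-[\operatorname{rad}X]$ if $X$ is projective. Then $\langle x,\delta_X\rangle$ is a positive multiple of the coefficient of $X$ in $x$. This proves the first claim. It also proves the third, since $\dimh^Q(\delta_X)=0$ for $X\notin Q$. The second follows from the first, because a functional vanishing on the common kernel of finitely many functionals lies in their span.

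\ref{d4}: The dimension vector is coarser than $\rk$, so this follows from \ref{A2} and \ref{d3}.
\end{proof}

\section{Yokes and the comparison theorems}\label{sec:main}

In this section, we define yokes and show that they are exactly the intervals whose terms are all interval representations. Every other interval $I$ has a non-interval term that is full, and hence cannot be cancelled by the terms of intervals not containing $I$. Both comparison theorems rest on these two facts.

\subsection{Yokes: definition and examples}

For a connected poset $I$, put
\[I^\circ=I\setminus\{m\mid m\text{ is maximal and }I_{<m}\text{ is connected}\}.\]
This is a connected downset containing all minimal elements of $I$. We call $I$ \emph{reduced} if $I^\circ=I$. The dimension of $\colim k_{I_{<m}}$ is the number of components of $I_{<m}$. So Lemma~\ref{lem:hull} shows that $k_{I^\circ}\in\rep I$ is full, and that $k_I$ is full exactly when $I$ is reduced.

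\begin{definition}\label{def:yoke}
A poset $I$ is a \emph{yoke} in either of the following cases.
\begin{enumerate}
\item It has a greatest element $m$. Its \emph{beam} is then $\{m\}$.
\item There are distinct elements $m_0>x_1<m_1>\dots>x_n<m_n$, with $n\ge1$, and a partition $I=Z\sqcup\Lambda'\sqcup\Lambda''$ such that:
\begin{itemize}
\item the \emph{beam} $Z$ is the union of the segments $[x_1,m_0],[x_1,m_1],[x_2,m_1],\dots,[x_n,m_n]$, where consecutive segments share only their common endpoint and the other pairs are disjoint;
\item the possibly empty sets $\Lambda'$ and $\Lambda''$ lie below the \emph{ends} $m_0$ and $m_n$, respectively;
\item any two comparable elements lie together in one of the segments, in $\Lambda'\cup\{m_0\}$, or in $\Lambda''\cup\{m_n\}$.
\end{itemize}
\end{enumerate}
The complement $\Lambda_I$ of the beam is the \emph{load}. A yoke $I\in\Int(P)$ is \emph{admissible} if, whenever $p\in P$ and $I\cap p^\downarrow$ is disconnected, no component of $I\cap p^\downarrow$ is contained in $I^\circ$. We write $y(P)$ for the number of admissible yokes in $\Int(P)$.
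\end{definition}

A yoke of the second kind has the shape
\[
\begin{tikzcd}[column sep=tiny,row sep=small]
& m_0 && m_1 && \cdots && m_n & \\
\Lambda' \ar[ur] && x_1 \ar[ul]\ar[ur] && x_2\ar[ul]\ar[ur] && x_n \ar[ul]\ar[ur] && \Lambda''.\ar[ul]
\end{tikzcd}
\]
The segments need not be chains. Call $x\in I$ a \emph{fork} if $I_{>x}$ is disconnected. The $x_i$ are the forks and the $m_i$ are the maximal elements, so the beam and the load are determined by $I$.

\begin{example}
Every zigzag is a yoke. Let $D_{i,j}$ be the orientation of $D_4$ with $i$ leaves below the center and $j$ above. Then $D_{3,0}$ and $D_{2,1}$ are yokes. The poset $D_{1,2}$ is not, since its fork is not minimal. Neither is $D_{0,3}$, since each element of a yoke lies below at most two maximal elements.
\end{example}

\subsection{The almost split sequence starting at a constant representation}

Throughout this subsection, $I$ is a connected poset without a greatest element, and we work in $\rep I$. Let $U$ be the upset generated by the forks.

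We form a multigraph $G$ on the maximal elements of $I$. For each fork $x$, choose one maximal element in each component of $I_{>x}$, and join the first of them to each of the others by an edge labelled $x$. Write $x_e$ for the label of $e$, and put $\nu(p)=|\{e\mid x_e\le p\}|$.

\begin{lemma}\label{lem:T}
The graph $G$ is connected. Its signed incidence matrix gives a minimal presentation
\[\bigoplus_{m\text{ maximal}}k_{\{m\}}\longrightarrow\bigoplus_ek_{x_e^\uparrow}\longrightarrow T_I\longrightarrow0 .\]
Thus $\dim T_I(p)$ is $\nu(p)-1$ for maximal $p$, and $\nu(p)$ otherwise. Moreover, $U$ is an interval containing all maximal elements, $U^\op$ is reduced, $\sigma(T_I)=U$, and $T_I$ is the extension by zero of $T_U$.
\end{lemma}
\begin{proof}
The injective envelope of $k_I$ is $\bigoplus_mk_{m^\downarrow}$. At $p$, its cokernel consists of the functions on the maximal elements above $p$, modulo constants. The socle of the cokernel consists of the functions that are constant on each component of $I_{>p}$. Taking differences along edges identifies this socle with that of $\bigoplus_ek_{x_e^\downarrow}$. So the incidence matrix gives the minimal injective copresentation
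\[0\to k_I\to\bigoplus_mk_{m^\downarrow}\to\bigoplus_ek_{x_e^\downarrow}.\]
If $G$ were disconnected, $k_I$ would decompose. Now \ref{A2} gives the presentation. As $G$ has at least two vertices, each vertex lies on an edge. This gives the dimensions, the connectedness of $U$, and $\sigma(T_I)=U$. The minimal elements of $U$ are forks, so $U^\op$ is reduced. Finally, the same labelled graph serves for $U$ and for $I$.
\end{proof}

\begin{proposition}\label{prop:yoke}
All terms of $I$ are interval representations if and only if $I$ is a yoke. In that case, \eqref{eq:ar} is
\begin{equation}\label{eq:MV}
0\to k_I\to k_A\oplus k_B\to k_J\to0,
\end{equation}
where $J=Z\setminus\{m_0,m_n\}$, $A=J\cup\{m_0\}\cup\Lambda'$ and $B=J\cup\{m_n\}\cup\Lambda''$.
\end{proposition}
\begin{proof}
Let $I$ be a yoke. Then $G$ is the path $m_0,\dots,m_n$. By Lemma~\ref{lem:T}, $T_I$ has generators $g_i$ at $x_i$, with relations $g_1=0$ at $m_0$, $g_i=g_{i+1}$ at $m_i$ for $0<i<n$, and $g_n=0$ at $m_n$. Hence $T_I\cong k_J$. The proper downsets $A,B$ have union $I$ and intersection $J$, so they give a nonsplit exact sequence \eqref{eq:MV}. It is almost split by \ref{A3}.

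Conversely, suppose that all terms are interval representations, and write $T_I=k_J$. Let $k_A$ be an indecomposable summand of $E_I$. By dimension, the irreducible map $k_I\to k_A$ is an epimorphism, so $A$ is a proper downset. If $k_A\to k_J$ were a monomorphism, $A$ would be both an upset and a downset of the connected poset $J$. Then $A=J$, contrary to \ref{A1}. So this map is a proper epimorphism, and $J\subsetneq A$ is a downset. Counting dimensions in \eqref{eq:ar}, we find $E_I=k_A\oplus k_B$ with $A\cup B=I$ and $A\cap B=J$.

By Lemma~\ref{lem:T}, $\nu\le1$ at non-maximal points. For maximal $m$ we have $\deg_G(m)\le\nu(m)\le2$, and $\nu(m)=2$ exactly when $m\in J$. Thus $G$ is a path or a cycle. The sets $I\setminus B$ and $I\setminus A$ are disjoint nonempty upsets, so at least two maximal elements lie outside $J$. It follows that $G$ is a path $m_0,\dots,m_n$, whose inner vertices lie in $J$ and whose ends do not. We may assume $m_0\in I\setminus B$ and $m_n\in I\setminus A$. In particular, $\nu(m)=\deg_G(m)$ for all maximal $m$.

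Let $x_i$ label the edge from $m_{i-1}$ to $m_i$. These two are the only maximal elements above $x_i$, and they lie in different components of $I_{>x_i}$. So $x_i^\uparrow$ is the union of $[x_i,m_{i-1}]$ and $[x_i,m_i]$, which meet only in $x_i$. For $i\ne j$, the bound on $\nu$ shows that $x_i^\uparrow\cap x_j^\uparrow$ consists of maximal elements. Any two comparable elements of $U$ lie between some $x_i$ and a maximal element. Hence $U$ has the form of a beam, and $J=U\setminus\{m_0,m_n\}$.

Put $\Lambda'=A\setminus U$ and $\Lambda''=B\setminus U$. The upset $I\setminus B=\Lambda'\cup\{m_0\}$ has $m_0$ as its only maximal element, and likewise for $\Lambda''\cup\{m_n\}$. These two upsets and $U$ cover $I$, so there are no further relations. Thus $I$ is a yoke.
\end{proof}

\begin{proposition}\label{prop:nonyoke}
Suppose that $I$ is not a yoke.
\begin{enumerate}
\item\label{n1} Some term of $I$ is full and is not an interval representation.
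\item\label{n2} If $U\neq I$, then $E_I=X\oplus E'$ with $X$ indecomposable, where each indecomposable summand of $E'$ is the extension by zero of a term of $U$.
\end{enumerate}
\end{proposition}
\begin{proof}
If $U=I$ and $T_I$ is not an interval representation, then $T_I$ is the required term, by Lemma~\ref{lem:T}. In the two remaining cases, we choose an indecomposable summand $X$ of $E_I$ and write \eqref{eq:ar} as
\[0\to k_I\xrightarrow{(u,u')}X\oplus E'\xrightarrow{(v,v')}T_I\to0.\]
The corresponding square is a pullback and a pushout. So if $v$ is onto, then $u'$ is onto, $E'\cong k_D$ for a downset $D$, and $\ker v\cong k_{I\setminus D}$. If $u$ is injective, so is $v'$. Note also that $u$ is injective whenever $X$ is not an interval representation, by \ref{A1}.

\emph{Case 1: $U\ne I$.} Choose $X$ nonzero at some point outside $U$. Since $T_I$ vanishes there, $v$ is not injective, and so it is onto. If $X$ were an interval representation, all terms would be, contrary to Proposition~\ref{prop:yoke}. Hence it is not, and $u$ and $v'$ are injective. Thus $D\subseteq U$. The upset $I\setminus D$ therefore contains a non-maximal element, so $\dim\ker v\ge2$.

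Each indecomposable summand of $E'$ has an irreducible map to $T_I$. This map remains irreducible in the full subcategory $\rep U$, so the summand is a summand of $E_U$. This proves \ref{n2}.

\emph{Case 2: $U=I$ and $T_I=k_J$ for an interval $J$.} By Proposition~\ref{prop:yoke}, we can choose $X$ not to be an interval representation. Then $v$ is not injective, so it is onto, and $v'\colon k_D\to k_J$ is injective. Thus $D$ is an upset and a downset of $J$. If $D=J$, the sequence splits. So $D=\emptyset$, and again $\dim\ker v\geq2$.

In both cases, $X$ is not an interval representation and is nonzero at every point. It remains to show that $\Ext^1(X,k_{\{m\}})\neq0$ for each maximal $m$. By Lemma~\ref{lem:T}, there is a nonsplit sequence $0\to k_{\{m\}}\to N\to T_I\to0$. If $\Ext^1(X,k_{\{m\}})=0$, then $v$ factors through $N$. Since $v$ is irreducible, $X\to N$ is a split monomorphism. This gives $\dim X\le\dim T_I+1$, which contradicts $\dim\ker v\ge2$.
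\end{proof}

\subsection{The common part of the two interval-barcoding invariants}

We return to a finite poset $P$. For convex $C$, put $w_C=[L_Ck_C]$. Then $\langle w_C,M\rangle=\dim\lim M|_C$, and $w_C$ is additive over the components of $C$. For a yoke $I\in\Int(P)$, put
\[X_I=L_Ik_{I^\circ},\qquad b_I=[X_I]-w_{\Lambda_I}.\]
Since $k_{I^\circ}$ is full, $\sigma(X_I)=I$.

\begin{lemma}\label{lem:basis}
Let $I\in\Int(P)$ be a yoke. For each term $Y$ of $I$, the representation $L_IY$ is $L_Ik_I$ or $X_{I'}$ for a yoke $I'\subseteq I$. Moreover, $r_I$ is $\pm b_I$ plus an integer combination of the $b_{I'}$ for yokes $I'\subsetneq I$. In particular, the $r_I$ and the $b_I$, indexed by the yokes in $\Int(P)$, are bases of the same subspace of $R$.
\end{lemma}
\begin{proof}
Suppose first that $I$ has a greatest element $m$, and let $C_1,\dots,C_t$ be the components of the load. Each $C_i\cup\{m\}$ is an upset of $I$, so $L_Ik_{C_i}=X_{C_i\cup\{m\}}$. Hence $r_I=w_I-\sum_i[X_{C_i\cup\{m\}}]$. If $t=1$, then $w_I=w_{C_1}$ by \eqref{eq:delete}, and $r_I=-b_I$. If $t\neq1$, then $w_I=[X_I]$, and $r_I=b_I-\sum_ib_{C_i\cup\{m\}}$.

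Otherwise we use \eqref{eq:MV}. For $D\in\{I,A,B,J\}$, put $\rho_D=[L_Ik_D]-w_{\Lambda_I\cap D}$. The load contributions cancel, so
\[r_I=\rho_I-\rho_A-\rho_B+\rho_J.\]
The set $I^\circ$ is obtained by deleting the ends that carry no load. It is one of the four sets $D$, and $\rho_{I^\circ}=b_I$. For each other $D$, modify $I$ at every end $m$ where $D$ and $I^\circ$ disagree:
\begin{itemize}
\item if $m$ carries a load and $m\notin D$, delete that load;
\item if $m$ carries no load and $m\in D$, delete $(x,m]$, where $x$ is the fork below $m$.
\end{itemize}
The result is an interval $I'\subsetneq I$, and it is a yoke. (After deleting $(x_1,m_0]$, the set $[x_1,m_1)$ becomes part of the load. If $n=1$ and both $(x_1,m_0]$ and $(x_1,m_1]$ are deleted, then $I'=\{x_1\}$.) The maximal elements $m$ of $I'$ with $I'_{<m}$ connected are exactly the ends of $I$ outside $D$. Hence $(I')^\circ=D\cap I'$.

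No point of $I'$ lies below a deleted point of the load, and $x$ is the only point of $I'$ below a point of a deleted $(x,m]$. So \eqref{eq:kan} gives $L_Ik_D=X_{I'}$. The components of $\Lambda_{I'}$ are those of $\Lambda_I\cap D$, together with at most two sets $[x_i,m_j)$. For these, $w_{[x_i,m_j)}=[k_{x_i^\uparrow}]=b_{\{x_i\}}$. Thus $\rho_D$ is $b_{I'}$ plus at most two elements $b_{\{x_i\}}$.
\end{proof}

\begin{lemma}\label{lem:eliminate}
Let $x\in R$.
\begin{enumerate}
\item\label{e1} If $X|_{\sigma(X)}$ is interval decomposable for every $X$ occurring in $x$, then $x$ is a combination of the $b_I$.
\item\label{e2} If $x=\sum d_Ib_I$ and $I$ is maximal under inclusion with $d_I\ne0$, then $X_I$ occurs in $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{e1}: Write $x=\sum c_Ir_I$. By Lemma~\ref{lem:basis}, it suffices to show that $c_I=0$ for every non-yoke. If not, take $I$ maximal among the non-yokes with $c_I\neq0$. Let $Y$ be the term given by Proposition~\ref{prop:nonyoke}\ref{n1}, and put $X=L_IY$. Suppose that $X\cong L_{I'}Y'$ for a term $Y'$ of an interval $I'$. Then $I=\sigma(X)\subseteq I'$ and $Y'|_I\cong Y$. So $Y'$ is not an interval representation, and $I'$ is not a yoke. By maximality, $I'=I$ or $c_{I'}=0$. Lemma~\ref{lem:dictionary}\ref{d2} now shows that $X$ occurs in $x$. This is a contradiction, since $X|_{\sigma(X)}=Y$.

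\ref{e2}: Every $X$ occurring in $b_{I'}$ has $\sigma(X)\subseteq I'$, and $X_{I'}$ is the only one with equality. Hence $X_I$ has coefficient $d_I$ in $x$.
\end{proof}

\begin{lemma}\label{lem:admissible}
A yoke $I\in\Int(P)$ is admissible if and only if $X_I$ is an interval representation. In that case, only interval representations occur in $b_I$.
\end{lemma}
\begin{proof}
Let $C$ be any interval, and $D$ a connected downset of $C$ containing its minimal elements. We claim that $X=L_Ck_D$ is an interval representation if and only if no disconnected set $C\cap p^\downarrow$ has a component inside $D$. By \eqref{eq:kan}, $X(p)$ has a basis indexed by the components of $C\cap p^\downarrow$ that lie in $D$.

If the condition holds, then $X=k_S$ for the convex set $S=\{p\mid\emptyset\ne C\cap p^\downarrow\subseteq D\}$. This set is connected because $X$ is indecomposable. Suppose instead that $C\cap p^\downarrow$ has distinct components $C_1\subseteq D$ and $C_2$. If $C_2\subseteq D$, then $\dim X(p)\ge2$. If not, take $a\in C_2$ minimal. Then $X(a)\to X(p)$ is the zero map between nonzero spaces. Either way, $X$ is not an interval representation.

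Taking $(C,D)=(I,I^\circ)$ proves the first assertion. Now let $I$ be admissible, let $C$ be a component of its load, and let $m$ be the maximal element above $C$. Suppose that $C\cap p^\downarrow$ is disconnected. Then $m\not\le p$, so its components are also components of $I\cap p^\downarrow$. They lie in $I^\circ$, contrary to admissibility. The claim with $D=C$ shows that $L_Ck_C$ is an interval representation.
\end{proof}

\begin{theorem}[The common part and the transfer group]\label{thm:common}
Let $P$ be a finite poset, and define
\[\lambda(M)=\big(\dim\Hom(k_{I^\circ},M|_I)-\dim\lim M|_{\Lambda_I}\big)_{I\text{ an admissible yoke}}.\]
\begin{enumerate}
\item The $y(P)$ coordinates of $\lambda$ are linearly independent. An invariant with values in a torsion-free group is coarser than both $\dgm$ and $\chi$ if and only if it is coarser than $\lambda$.
\item The transfer group of $\dgm$ and $\chi$ is free abelian of rank $|\Int(P)|-y(P)$.
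\end{enumerate}
\end{theorem}
\begin{proof}
Let $H\subseteq K$ be the span of the interval representations. We show that the $b_I$ with $I$ admissible form a basis of $R\cap H$. They are independent and lie in $R\cap H$, by Lemmas~\ref{lem:basis} and~\ref{lem:admissible}. Conversely, any $x\in R\cap H$ is a combination of the $b_I$, by Lemma~\ref{lem:eliminate}\ref{e1}. Subtract the admissible part. If the remainder were nonzero, then by Lemma~\ref{lem:eliminate}\ref{e2} some $X_I$ with $I$ not admissible would occur in an element of $H$. This contradicts Lemma~\ref{lem:admissible}.

(i): Since $\dgm\sim\rk$, and by \eqref{eq:BBH}, the $\Q$-valued invariants coarser than $\dgm$ and than $\chi$ are the $\langle x,-\rangle$ with $x\in R$ and $x\in H$, respectively. By Lemma~\ref{lem:dictionary}\ref{d3}, those coarser than both correspond to $R\cap H$. The coordinates of $\lambda$ are the $\langle b_I,-\rangle$. This proves the claim, because homomorphisms to $\Q$ separate the elements of a torsion-free group.

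(ii): The map $\chi$ embeds $\ker\dgm/(\ker\dgm\cap\ker\chi)$ in $\Z^{\Int(P)}$, so this group is free. Its rank is $\dim(R+H)-\dim R=\dim H-\dim(R\cap H)$.
\end{proof}

Admissibility is often automatic.

\begin{lemma}\label{lem:connected}
Suppose that every reduced interval of $P$ is a yoke. Then $I\cap p^\downarrow$ is empty or connected for all $I\in\Int(P)$ and $p\in P$. In particular, every yoke in $\Int(P)$ is admissible.
\end{lemma}
\begin{proof}
We first show, by induction on $|I|$, that the order complex of every interval $I$ has $H_1(I)=0$. If $I$ is reduced, it is a yoke. Its complex is then a row of cones glued at single vertices, which is contractible. Otherwise the complex arises from that of an interval $I\setminus\{m\}$ by attaching a cone along the connected subcomplex $I_{<m}$. So $H_1(I\setminus\{m\})\to H_1(I)$ is onto.

Now suppose $I\cap p^\downarrow\neq\emptyset$, and put $N=I^\uparrow\cap p^\downarrow$. Then $I\cup N=I^\uparrow\cap(I^\downarrow\cup p^\downarrow)$ is an interval, in which $I$ and $N$ are connected downsets. The Mayer--Vietoris sequence shows that $I\cap N=I\cap p^\downarrow$ is connected.
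\end{proof}

\subsection{When the generalized rank invariant is homological}

We now compare $\dgm\sim\rk$ with homological invariants on arbitrary bases.

\begin{theorem}[Homological criterion]\label{thm:homological}
For a finite poset $P$, the following are equivalent.
\begin{enumerate}
\item\label{h1} The invariant $\rk$ is homological.
\item\label{h2} For some exact structure $\cE$ on $\rep P$, the map $\ksp(\rep P)\to K_0(\cE)$ is equivalent to $\rk$.
\item\label{h3} We have $\rk\sim\dimh^Q$ for some set $Q$ of indecomposables.
\item\label{h4} For every interval $I$, both $\dim\lim M|_I$ and $\dim\colim M|_I$ are determined by $\rk(M)$.
\item\label{h5} Every reduced interval of $P$, and every reduced interval of $P^\op$, is a yoke.
\end{enumerate}
In this case, the set in \ref{h3} is $\cX_P$, it has $|\Int(P)|$ elements, and $\rk\sim\chi^{\cX_P}$. The exact structure $\cE_{\cX_P}$ consists of all short exact sequences on which $\rk$ is additive.
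\end{theorem}

The next two lemmas give the implication from \ref{h5} to \ref{h1}.

\begin{lemma}\label{lem:span}
If \ref{h5} holds, then $\cX_P$ is a basis of $R$. Hence $\rk\sim\dimh^{\cX_P}$.
\end{lemma}
\begin{proof}
By definition, $R$ lies in the span of $\cX_P$. We must show that $[L_IY]\in R$ for every term $Y$ of every interval $I$.

\emph{Step 1: $w_C\in R$ for every convex $C$.} We use induction on $|C|$, and may assume $C$ connected. If $C$ is not reduced, apply \eqref{eq:delete}. If it is reduced, it is a yoke, and $w_C=[X_C]=b_C+w_{\Lambda_C}$.

\emph{Step 2: $I$ is a yoke.} By Step 1, $[X_{I'}]=b_{I'}+w_{\Lambda_{I'}}\in R$ for every yoke $I'$. Lemma~\ref{lem:basis} gives the claim.

\emph{Step 3: $I^\op$ is a yoke.} Vector space duality preserves generalized ranks. Apply Step 2 to $P^\op$ and dualize. We find that $M\mapsto\dim\Hom(M|_I,Y')$ is coarser than $\rk$ when $Y'=k_I$, and when $Y'$ is indecomposable with an irreducible map to $k_I$. By Lemma~\ref{lem:dictionary}\ref{d4}, $[L_I\tau^{-1}Y']\in R$ for these $Y'$. This covers $T_I$. An indecomposable summand $Y$ of $E_I$ is not projective: an epimorphism from $k_I$ onto a projective splits, and no indecomposable projective is larger than $k_I$. So $Y'=\tau Y$ has an irreducible map to $k_I$ by \ref{A1}, and $Y$ is covered too.

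\emph{Step 4: neither $I$ nor $I^\op$ is a yoke.} Then $I$ has no greatest element. With $U$ as in Lemma~\ref{lem:T}, the poset $U^\op$ is reduced, hence a yoke. In particular, $U\ne I$. Write $E_I=X\oplus E'$ as in Proposition~\ref{prop:nonyoke}\ref{n2}. Step 3 for $U$ covers $T_I$ and the summands of $E'$, and Step 1 covers $k_I$. Since $r_I\in R$, we also get $[L_IX]\in R$.
\end{proof}

To obtain finite resolutions, we show that the generalized ranks, viewed as functors, form a full exceptional collection.

\begin{lemma}\label{lem:gldim}
If \ref{h5} holds, then $\Gamma=\End(\bigoplus_{X\in\cX_P}X)$ has finite global dimension.
\end{lemma}
\begin{proof}
Identify finite-dimensional left $\Gamma$-modules with $k$-linear functors from $\add\cX_P$ to finite-dimensional vector spaces. The projectives are the functors $h^X=\Hom(X,-)$. By \eqref{eq:functor}, each interval $I$ defines a module $F_I$ with projective resolution
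\begin{equation}\label{eq:resolution}
0\to h^{L_IT_I}\to h^{L_IE_I}\to h^{L_Ik_I}\to F_I\to0.
\end{equation}
The functor $F_I$ factors through restriction to $I$, and $\dim F_I(M)=\rk_I(M)$.

We note that $T_I\not\cong k_I$. Otherwise Lemma~\ref{lem:T} would give $U=I$, so $k_I$ would be full. Then $I$ would be reduced, hence a yoke, contrary to \eqref{eq:MV}. Together with Lemma~\ref{lem:dictionary}\ref{d2}, this shows that no two of $k_I,E_I,T_I$ have a common indecomposable summand.

\emph{Step 1: extensions.} For intervals $I,J$, Yoneda's lemma identifies $\Ext^*_\Gamma(F_J,F_I)$ with the cohomology of
\begin{equation}\label{eq:complex}
F_I(L_Jk_J)\to F_I(L_JE_J)\to F_I(L_JT_J).
\end{equation}
If $I=J$, this is $k\to0\to0$. If $I\not\subseteq J^\uparrow$, every $L_JY$ vanishes at a point of $I$, so the complex is zero.

Suppose that $J\not\subseteq I^\downarrow$, and take a maximal element $m$ of $J$ outside $I^\downarrow$. Put $J'=J\setminus\{m\}$. By \eqref{eq:kan}, the functor $Y\mapsto(L_JY)|_I$ factors through restriction to $J'$. We claim that the complex $k_J\to E_J\to T_J$ becomes contractible on $J'$. This is clear if $m$ is the greatest element of $J$. Otherwise $m\in\sigma(T_J)$, so the counit from the Kan extension of $T_J|_{J'}$ to $T_J$ is not a split epimorphism. It therefore factors through $E_J\to T_J$. Restricting to $J'$ gives a splitting, which proves the claim. Hence \eqref{eq:complex} is contractible.

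Thus $\Ext_\Gamma^*(F_J,F_I)\neq0$ implies $I\subseteq J^\uparrow$ and $J\subseteq I^\downarrow$. This relation between $J$ and $I$ is transitive, and it is antisymmetric by convexity. So we can list the modules as $F_1,\dots,F_N$ with
\begin{equation}\label{eq:exceptional}
\Ext_\Gamma^*(F_i,F_i)=k,\qquad\Ext_\Gamma^*(F_i,F_j)=0\quad\text{for }i<j.
\end{equation}

\emph{Step 2: generation.} Every interval has a full term: $k_{I^\circ}$ for a yoke, and the term of Proposition~\ref{prop:nonyoke}\ref{n1} otherwise. By Lemma~\ref{lem:span}, $|\cX_P|=|\Int(P)|$. Hence $\sigma$ is a bijection $\cX_P\to\Int(P)$.

Let $\mathcal T$ be the thick subcategory of the bounded derived category generated by the $F_I$. Take $X\in\cX_P$ and $I=\sigma(X)$. Then $h^X$ appears in exactly one degree of the resolution \eqref{eq:resolution}. Every other projective $h^{X'}$ appearing there has $\sigma(X')\subsetneq I$. By induction on $|I|$, we get $h^X\in\mathcal T$.

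\emph{Step 3: finiteness.} We use the standard mutation argument \cite{Bon}. Given a module $V_0$, define $V_j$ recursively as the cone of the evaluation map
\[\bigoplus_{s\in\Z}\Hom(F_j[s],V_{j-1})\otimes F_j[s]\longrightarrow V_{j-1}.\]
The sum is finite by \eqref{eq:resolution}. By \eqref{eq:exceptional} and induction, $\Hom(F_i[s],V_j)=0$ for all $s$ and all $i\le j$. So $V_N$ receives no nonzero map from $\mathcal T$. Since $\mathcal T$ contains all shifts of projectives, $V_N=0$. Thus $V_0\in\mathcal T$, and $V_0$ has finite projective dimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homological}]
\ref{h1}$\Rightarrow$\ref{h2}: If $\rk\sim\chi^Q$, take $\cE=\cE_Q$.

\ref{h2}$\Rightarrow$\ref{h3}: Let $X\in\cX_P$, and suppose that $\Hom(X,-)$ is not exact on some sequence in $\cE$. A pullback of that sequence is a nonsplit sequence in $\cE$ ending at $X$. The almost split sequence ending at $X$ is a pushout of it, so it lies in $\cE$ too. Hence $\langle r_I,\delta_X\rangle=0$ for every $I$, with $\delta_X$ as in the proof of Lemma~\ref{lem:dictionary}. This is impossible, since $X$ occurs in some $r_I$. So $\dimh^{\cX_P}$ factors through $K_0(\cE)$, and is coarser than $\rk$. Conversely, $\rk$ is always coarser than $\dimh^{\cX_P}$.

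\ref{h3}$\Rightarrow$\ref{h4}: By Lemma~\ref{lem:dictionary}\ref{d3}, $R$ is the span of $Q$. By Lemma~\ref{lem:dictionary}\ref{d2}, $Q=\cX_P$. Hence $[L_Ik_I]$ and $[L_IT_I]$ lie in $R$. The first gives the claim for limits. The second gives it for colimits, by Lemma~\ref{lem:dictionary}\ref{d4}, since $\Hom(M|_I,k_I)$ is dual to $\colim M|_I$.

\ref{h4}$\Rightarrow$\ref{h5}: Let $I$ be a reduced interval. Then $w_I\in R$ and $\sigma(L_Ik_I)=I$. By both parts of Lemma~\ref{lem:eliminate}, $L_Ik_I\cong X_{I'}$ for a yoke $I'$. Applying $\sigma$ gives $I=I'$. Condition \ref{h4} is self-dual, so the same holds for $P^\op$.

\ref{h5}$\Rightarrow$\ref{h1}: Combine Lemmas~\ref{lem:span} and~\ref{lem:gldim} with \eqref{eq:BBH}.

For the last assertion, $\Hom(X,-)$ is left exact. So it is exact on a short exact sequence if and only if its dimension is additive on it.
\end{proof}

\section{Applications}\label{sec:applications}

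We first answer the question of Escolar and Kim. We then specialize both comparison theorems to grids, and pass from finite grids to the plane.

\subsection{The four interval-barcoding invariants over finite posets}

Define \emph{nested yokes} by induction on size: a yoke is nested if its beam is a zigzag (possibly a single point) and every component of its load is a nested yoke. Zigzags are nested yokes, and so are trees directed toward a root. The connected posets over which all representations are interval decomposable, listed in \cite[Theorem~5.1]{AET}, form a small subclass.

\begin{theorem}[Classification]\label{thm:question}
For a finite poset $P$, the following are equivalent.
\begin{enumerate}
\item $\dgm=\chi$.
\item Every interval of $P$ is a yoke.
\item Every component of $P$ is a nested yoke.
\end{enumerate}
The invariants $\dgm,\chi,\beta_0,\pi$ are pairwise incomparable if and only if these conditions fail.
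\end{theorem}
\begin{proof}
(i)$\Leftrightarrow$(ii): By Theorems~\ref{thm:EK} and~\ref{thm:common}, (i) holds exactly when every interval is an admissible yoke. By Lemma~\ref{lem:connected}, admissibility follows from (ii).

(ii)$\Rightarrow$(iii): We may assume $P$ connected, so it is a yoke. The components of its load are nested by induction. Suppose that a segment $[x,m]$ of the beam contains incomparable elements $u,v$. Let $m'$ be the other maximal element above $x$. In the interval $[x,u]\cup[x,v]\cup[x,m']$, the point $x$ lies below three maximal elements. This is impossible in a yoke. So all segments of the beam are chains, and the beam is a zigzag.

(iii)$\Rightarrow$(ii): Let $I$ be an interval of a nested yoke with beam $Z$. If $I$ misses $Z$, it lies in a component of the load, and we use induction. If $I$ has a greatest element, it is a yoke. In the remaining case, $I\cap Z$ is a subpath of $Z$, and $I$ meets $\Lambda'$ or $\Lambda''$ only if it contains the corresponding end. So the maximal elements of $I$ are those of $I\cap Z$. Take as beam the part of this path between its first and last maximal elements. What remains of $I$ on each side is a chain or a subset of the old load, attached only below the extreme maximal element on that side. Thus $I$ is a yoke.

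If the conditions hold, the four invariants are not pairwise incomparable. If they fail, then $\dgm\ne\chi$, so some indecomposable $M$ is not an interval representation. Under this hypothesis, $\pi$ is incomparable with each of the other three invariants, and $\chi$ is incomparable with $\beta_0$ \cite[Theorem~4.3(iii)--(vi)]{EK}. The interval cover of $M$ is onto and not injective, so $\beta_0(M)$ has larger total dimension than $M$. On the other hand, $\dgm(M)$ has the same dimension vector as $M$. Hence $\dgm\neq\beta_0$, and Theorem~\ref{thm:EK} settles the remaining two pairs.
\end{proof}

\subsection{Commutative grids}

A \emph{$d$-dimensional grid} is a product of $d$ finite chains, each with at least two elements. In a two-dimensional grid, an interval containing no $2\times2$ square is a \emph{ribbon}: a lattice path with steps to the right and down. Ribbons are zigzags.

\begin{lemma}\label{lem:grid}
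In a two-dimensional grid, every reduced interval is a ribbon. The yokes are the ribbons and the intervals with a greatest element.
\end{lemma}
\begin{proof}
Let $m$ be maximal in an interval $I$. If $I\cap m^\downarrow$ contains a square, then $m-(1,1)\in I$ by convexity, so $I_{<m}$ is connected. This proves the first claim. It also shows that no square lies below an end of a yoke that carries a load. Dually, no square lies above a fork of a yoke. Hence a yoke without a greatest element contains no square.
\end{proof}

\begin{corollary}\label{cor:grids}
Let $P$ be a $d$-dimensional grid with $d\geq2$.
\begin{enumerate}
\item If $d=2$, then $\rk$ is homological, and the short exact sequences on which it is additive form an exact structure of finite global dimension.
\item If $d\geq3$, then $\rk$ is not homological. It is equivalent neither to a dim-Hom invariant nor to the class in the Grothendieck group of an exact structure.
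\item If $P$ is the $a\times b$ grid, the common part $\lambda$ of $\dgm$ and $\chi$ is equivalent to the generalized rank invariant over the ribbons and the intervals with a greatest element. Its rank is
\[y(P)=\sum_{i=1}^a\sum_{j=1}^b(a-i+1)(b-j+1)\left(2\binom{i+j-2}{i-1}-1\right).\]
\end{enumerate}
\end{corollary}
\begin{proof}
(i): Since $P\cong P^\op$, Lemma~\ref{lem:grid} verifies condition \ref{h5} of Theorem~\ref{thm:homological}.

(ii): The grid contains the hexagon $\{0,1\}^3\setminus\{000,111\}$ as an interval. It is reduced. It is not a yoke, since its order complex is a circle.

(iii): All yokes are admissible by Lemmas~\ref{lem:grid} and~\ref{lem:connected}, so the first claim follows from Lemma~\ref{lem:basis}. A given $i\times j$ rectangle is the bounding box of $\binom{i+j-2}{i-1}$ ribbons, and of equally many intervals with a greatest element. Exactly one interval is of both kinds.
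\end{proof}

For the $a\times a$ grid, this gives $y(P)=4^{a+o(a)}$. The intervals are connected skew shapes, and by the classical count of these there are $16^{a+o(a)}$. So the common part of $\dgm$ and $\chi$ has roughly the square root of the rank of either invariant.

\begin{example}
The $2\times3$ grid has $27$ intervals. Only $I=\smat{1&1&0\\1&1&1}$ is not a yoke, so the transfer group has rank one. For this interval, $T_I$ is simple and $E_I$ is indecomposable of dimension $2$ at the fork. The set $\cX_P$ arises from the interval representations by removing $\smat{1&0&0\\1&1&0}$, whose value of $\sigma$ is $I$, and inserting $L_IE_I$. This single exchange turns $\chi$ into a homological invariant equivalent to $\dgm$. Every larger grid contains a copy of $I$, so Theorem~\ref{thm:question} also recovers \cite[Corollary~4.4]{EK}.
\end{example}

\subsection{Finitely presentable representations of the plane}\label{sec:plane}

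Here $\rk$ is taken over all intervals of $\R^2$.

\begin{theorem}\label{thm:plane}
The short exact sequences of finitely presentable representations of $\R^2$ on which $\rk$ is additive form an exact structure $\cE$. Every object has a finite projective resolution in $\cE$, and the class in $K_0(\cE)$ is an invariant equivalent to $\rk$.
\end{theorem}
\begin{proof}
For a finite grid $G\subset\R^2$, let $\lfloor p\rfloor$ be the greatest element of $G$ below $p\in G^\uparrow$. The Kan extension $L_G$ is precomposition with $\lfloor-\rfloor$ on $G^\uparrow$ and is zero elsewhere, so it is exact. Any finitely many finitely presentable representations are Kan extensions from a common grid.

We claim that restriction to $G$ and $L_G$ both carry $\ker\rk$ into $\ker\rk$. We use the following standard fact. If $q\colon S\to S'$ is monotone, and $q^{-1}(s^\downarrow)$ and $q^{-1}(s^\uparrow)$ are connected for every $s\in S'$, then $q$ is initial and final. So precomposition with $q$ preserves limits, colimits and generalized ranks.

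For restriction, let $J\in\Int(G)$, and let $\widehat J$ be its order-convex hull in $\R^2$. By Lemma~\ref{lem:connected} and its dual, the inclusion $J\to\widehat J$ satisfies this condition. Hence $\rk_J(M|_G)=\rk_{\widehat J}(M)$.

For $L_G$, let $I\in\Int(\R^2)$. If $N$ is a directed downset, then $I\cap N$ is empty or connected. Indeed, given two of its points, choose an upper bound $p\in N$, and a finite grid $G'$ containing $p$ and a path in $I$ between the points. Then apply Lemma~\ref{lem:connected} to the component of $I\cap G'$ containing that path. The dual statement holds too. Now if $I\not\subseteq G^\uparrow$, then $\rk_I\circ L_G=0$. Otherwise let $J$ be the convex hull of $\lfloor I\rfloor$ in $G$. The map $\lfloor-\rfloor\colon I\to J$ satisfies the condition above, so $\rk_I\circ L_G=\rk_J$. This proves the claim.

Put $\cX=\bigcup_GL_G\cX_G$. If $\rk(z)=0$, the claim and Corollary~\ref{cor:grids} give $\langle L_GX,z\rangle=\langle X,z|_G\rangle=0$ for all $X\in\cX_G$. Conversely, suppose that $\dimh^{\cX}(z)=0$, and choose $G$ with $z=L_G(z|_G)$. Then $\rk(z|_G)=0$, so $\rk(z)=0$. Thus $\rk\sim\dimh^\cX$, and $\cE$ is the exact structure $\cE_\cX$, in which the members of $\cX$ are projective.

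By the claim, $L_G$ sends $\cE_{\cX_G}$ into $\cE$. It therefore sends finite $\cX_G$-resolutions to finite projective resolutions in $\cE$. Finally, every $z\in\ker\rk$ has the form $L_Gz'$ with $\rk(z')=0$. Over $G$, the element $z'$ is an integer combination of relations from $\cE_{\cX_G}$. Hence $z$ vanishes in $K_0(\cE)$. Since $\rk$ factors through $K_0(\cE)$, the two invariants are equivalent.
\end{proof}

\section{Discussion}\label{sec:discussion}

Theorem~\ref{thm:common} replaces the alternative of Escolar and Kim, for $\dgm$ and $\chi$, by an exact count that does not depend on the field. On large two-dimensional grids, the two invariants share only a vanishing fraction of their information. Corollary~\ref{cor:grids} shows that this is caused by the choice of intervals as relative projectives: another basis of the same size recovers $\dgm$ exactly. On grids of dimension three or more, no basis does.

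Several questions remain. For the other five pairs among $\dgm,\chi,\beta_0,\pi$, we know when the transfer group vanishes, but we have not computed its rank. We have not proved an analogue of Corollary~\ref{cor:grids}(ii) for $\R^d$, since our argument uses almost split sequences over a finite poset. Finally, Lemma~\ref{lem:gldim} gives no bound on the length of resolutions that is uniform in the size of the grid. Whether such a bound exists is relevant to the stability of the resolutions in Theorem~\ref{thm:plane}.

\end{document}
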